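\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Ft}{\mathbb F_2}
\newcommand{\an}{\mathrm{an}}
\newcommand{\nm}[2]{\lVert #1\rVert_{#2}}
\newcommand{\qf}[1]{\langle #1\rangle}
\DeclareMathOperator{\sgn}{sgn}

\title{Motives and stable birational types of quadrics over number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study quadrics over an arbitrary number field. We compute the splitting pattern and the complete motivic decomposition of such a quadric from its local Witt indices, and we determine which patterns occur. This solves a problem recorded as open by Borovoi, Semenov, and Zhykhovich, who found the motivic decomposition over number fields with at most one real place. We also classify quadrics over number fields up to stable birational equivalence: two anisotropic quadrics are stably birational if and only if their upper motives become isomorphic over every completion, and this condition is an explicit test on local Witt indices.
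\end{abstract}

\maketitle

\section{Introduction}

A basic problem in the theory of quadratic forms is to describe how a form behaves under extension of scalars. Over a number field, the Hasse--Minkowski theorem settles this for finite extensions. The geometry of the associated quadric, however, is governed by function fields, where that theorem does not apply. In this paper, we show that the main discrete invariants of the quadric, and its stable birational type, can still be read off from the completions. Throughout, fields have characteristic zero, forms are nondegenerate, and motives are Chow motives with coefficients in \(\Ft\).

Let \(q\) be an anisotropic form of dimension \(n\geq 2\), with projective quadric \(Q\). For a field extension \(E\), write \(d_E(q)\) for the dimension of the anisotropic part of \(q_E\). The \textsf{splitting pattern} of \(q\) is the set of all the integers \(d_E(q)\). Its \textsf{motivic pattern} records how the Tate summands of the motive \(M(Q)\) over an algebraic closure are grouped into indecomposable summands over the ground field. For excellent forms, and in particular over local fields, both patterns depend only on \(n\), by work of Knebusch \cite{Knebusch}, Hurrelbrink--Rehmann \cite{HR}, and Rost \cite{Rost}. For arbitrary forms, strong restrictions were found by Karpenko \cite{Karpenko} and Vishik \cite{Vishik-excellent}. Borovoi, Semenov, and Zhykhovich point out that determining the possible patterns is an open problem even over number fields \cite[Section 1]{BSZ}. Our first theorem solves this problem.

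Suppose that the ground field is a number field \(F\), and put \(d_v(q):=d_{F_v}(q)\) for each place \(v\). At a real place this is the absolute value of the signature. For an integer \(t\geq 0\), let \(\nm{x}{t}\) be the distance from a real number \(x\) to \(2^{t+1}\Z\), and define
\[\ell_t=\ell_t(q):=\max_v\,\nm{d_v(q)}{t}.\]
We call an integer \(r\geq0\) \textsf{critical} if \(\ell_r<2^r<\ell_{r+1}\). In this case we set
\begin{equation}\label{eqn:mY}
m_r:=2^r-\ell_r,\qquad Y_r:=\{y\in 2^r+2^{r+1}\Z_{\geq0} : \nm{y}{t}<\ell_t\text{ for all }t>r\}.
\end{equation}

\begin{thm}\label{thm:main}
Let \(q\) be an anisotropic form of dimension \(n\geq2\) over a number field \(F\).
\begin{enumerate}
\item\label{item:pattern} The splitting pattern of \(q\) consists of the integers \(d\geq0\) such that \(d\equiv n\pmod 2\) and \(\nm{d}{t}\leq\ell_t\) for all \(t\geq0\).
\item\label{item:motive} There is a decomposition
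\[M(Q)\cong\bigoplus_{r\text{ critical}}\ \bigoplus_{j=0}^{m_r-1}N_r(j),\]
where \(N_r\) is indecomposable and
\[(N_r)_{\overline F}\cong\bigoplus_{y\in Y_r}\Ft\Big(\frac{n-m_r-y}{2}\Big)\oplus\Ft\Big(\frac{n-m_r+y}{2}-1\Big).\]
\item\label{item:hasse} A set of Tate summands of \(M(Q_{\overline F})\), labeled as in Section~\ref{sec:cycles}, comes from a direct summand of \(M(Q)\) if and only if it comes from a direct summand of \(M(Q_{F_v})\) for every place \(v\).
\end{enumerate}
\end{thm}

Call a finite nonempty set \(\Sigma\) of nonnegative integers of the same parity \textsf{saturated} if it contains every \(d\geq0\) of that parity with \(\nm{d}{t}\leq\max_{e\in\Sigma}\nm{e}{t}\) for all \(t\).

\begin{cor}\label{cor:values}
The splitting patterns of anisotropic forms of dimension \(n\geq2\) over number fields are exactly the saturated sets with maximum \(n\). For these forms, the splitting pattern determines the motivic pattern.
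\end{cor}

The closest earlier work is \cite{BSZ}, which proves a Hasse principle for summands of rank two and deduces the motivic decomposition when \(F\) has at most one real place. We take from that paper the idea of approximating \(q\) in the Witt ring by a multiple of a Pfister form. There the cofactor has odd dimension, and the approximation produces a Rost motive. We use one approximation with even-dimensional cofactor for each power of \(2\). Together these produce all the summands, whatever their rank.

We next turn to birational geometry. Over general fields, stable birational equivalence of quadrics is understood for special classes, such as Pfister neighbors, and in some small dimensions; see the account of Izhboldin's work in \cite{Karpenko-Izhboldin}. Over number fields, Hoffmann has studied the finer relation of having isomorphic motives \cite{Hoffmann-motivic}. Recall that the \textsf{upper motive} of \(Q\) is the indecomposable summand of \(M(Q)\) that contains \(\Ft(0)\) over \(\overline F\). Let \(r(q)\) be the largest \(r\) with \(\nm{n-1}{r}>\ell_r\). We will see that \(r(q)\) is critical and that \(N_{r(q)}\) is the upper motive. Put \(Y(q):=Y_{r(q)}\).

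\begin{thm}\label{thm:stable}
Let \(q\) and \(q'\) be anisotropic forms of dimensions at least \(3\) over a number field \(F\), with quadrics \(Q\) and \(Q'\). The following are equivalent:
\begin{enumerate}
\item\label{item:stb} \(Q\) and \(Q'\) are stably birational over \(F\);
\item\label{item:local} the upper motives of \(Q\) and \(Q'\) become isomorphic over every completion of \(F\);
\item\label{item:numerical} \(Y(q)=Y(q')\), and for every place \(v\), no element of this set lies between \(d_v(q)\) and \(d_v(q')\).
\end{enumerate}
\end{thm}

The main tool for Theorem~\ref{thm:stable} is a reflection of Witt classes (Proposition~\ref{prop:reflection}), which changes the signature at one real place and preserves the stable birational type. The resulting quadrics need not be isomorphic, and they can have different splitting patterns (Example~\ref{exmp:eighteen}).

We do not settle the quadratic Zariski problem \cite{Ohm}, which asks whether stably birational quadrics of the same dimension are birational. Theorem~\ref{thm:stable} lists all pairs that have to be considered over a number field, and the following is a concrete test case.

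\begin{question}
Are the two stably birational quadrics of Example~\ref{exmp:twenty} birational?
\end{question}

\subsection{Outline}
Section~\ref{sec:prelim} collects the results on forms, cycles, and motives that we use. In Section~\ref{sec:motives} we partition the Tate summands into blocks, show that each block comes from a direct summand, and prove Theorem~\ref{thm:main}. In Section~\ref{sec:stable} we construct the reflections and prove Theorem~\ref{thm:stable}. Section~\ref{sec:examples} contains the proof of Corollary~\ref{cor:values} and explicit examples.

\section{Preliminaries}\label{sec:prelim}

We recall facts about quadratic forms in Section~\ref{sec:forms} and about the motives of quadrics in Section~\ref{sec:cycles}. We will freely use that \(\nm{\cdot}{t}\) is \(1\)-Lipschitz, that it preserves the parity of integers, that \(\nm{x}{t}=|x|\) for \(|x|\leq2^t\), and that
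\[\nm{x}{s}\leq\nm{x}{t}\quad\text{and}\quad\big\lVert\,\nm{x}{t}\big\rVert_s=\nm{x}{s}\qquad\text{for }s\leq t.\]

\subsection{Quadratic forms}\label{sec:forms}
The integer \(d_E(q)\) depends only on the Witt class of \(q\), and it is subadditive. We write \(k\qf{a}\) for the orthogonal sum of \(k\) copies of \(\qf{a}\). Two quadrics of positive dimension are stably birational if and only if their forms are isotropic over the same field extensions.

The \textsf{higher Witt indices} of an anisotropic form are half the differences between consecutive elements of its splitting pattern. The first Witt index \(i_1(q)\) corresponds to the two largest elements. If \(b\) is in the splitting pattern of \(q\), then Knebusch's generic splitting tower \cite{Knebusch} gives a field \(K\) such that \((q_K)_\an\) has dimension \(b\), and its splitting pattern consists of the elements \(\leq b\) of that of \(q\).

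The splitting pattern of an anisotropic excellent form of dimension \(d\) is the sequence \(d=d_0>d_1>\cdots\) given by
\begin{equation}\label{eqn:excellent}
d_{j+1}=2^{s_j}-d_j,\qquad\text{where } 2^{s_j-1}<d_j\leq2^{s_j},
\end{equation}
which ends at \(0\) or \(1\) \cite{Knebusch,HR}. The first term that is at most \(2^t\) is congruent to \(\pm d\) modulo \(2^{t+1}\), so it equals \(\nm{d}{t}\).

\begin{lem}[{\cite{WS}}]\label{lem:WS}
Let \(H=\pi\otimes\psi\), where \(\pi\) is a \(t\)-fold Pfister form and \(\dim\psi\) is even. Then \(H_\an\cong\pi\otimes\psi'\) with \(\dim\psi'\) even. In particular, \(d_E(H)\in2^{t+1}\Z\) for every extension \(E\). If \(H\) represents \(x\neq0\), then \(x\pi\) is a subform of \(H\).
\end{lem}

Now let \(F\) be a number field. The Hasse--Minkowski theorem gives \(d_F(q)=\max_v d_v(q)\), and a form is a subform of another if it is so at every place \cite[Section 66]{OMeara}. At a nonreal place we have \(d_v(q)\leq4\) and \(I^3F_v=0\). At a finite place, the unique anisotropic form of dimension \(4\) is the norm form of the quaternion division algebra \cite[Section 63]{OMeara}. It follows that all forms over all completions are excellent, and that an even-dimensional form has square discriminant at \(v\) if and only if \(4\mid d_v(q)\). For each real place \(v\), we fix \(a_v\in F^\times\) that is negative at \(v\) and positive at the other real places.

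\subsection{Cycles and motives}\label{sec:cycles}
Let \(q\) be a form of dimension \(n\geq2\) over a field \(K\), and let \(D=n-2\). The mod \(2\) Chow group of \(Q_{\overline K}\) has a basis \(h^a,l_a\) for \(0\leq a\leq D/2\). Here \(h\) is the hyperplane class, and \(l_a\) is the class of a linear subspace of dimension \(a\). A class on \((Q\times Q)_{\overline K}\) is \textsf{rational} if it comes from \(Q\times Q\). The classes \(h^a\times h^b\) are always rational, and we work modulo their span.

Let \(Z_n\) be the set of integers \(z\) with \(0<z<n\) and \(z\not\equiv n\pmod2\). For \(z\in Z_n\) and \(a=(n-1-z)/2\), put
\[L_z:=h^a\times l_a,\qquad U_z:=l_a\times h^a,\qquad\Lambda_n:=\{L_z,U_z:z\in Z_n\}.\]
These classes label the Tate summands of \(M(Q_{\overline K})\): the summand \(L_z\) has twist \((n-1-z)/2\), and \(U_z\) has twist \((n-3+z)/2\). A subset of \(\Lambda_n\) is \textsf{rational} if the sum of its elements is rational. The elements of \(\Lambda_n\) are orthogonal idempotents under composition and sum to the diagonal. Hence the rational subsets are closed under unions, intersections, and complements.

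The rational subsets are those that come from direct summands of \(M(Q)\). The Krull--Schmidt theorem holds, and the minimal nonempty rational subsets correspond to the indecomposable summands \cite[Sections 3 and 4]{Vishik-motives}, \cite[Chapter XVII]{EKM}. The same decompositions hold with integral coefficients \cite{Haution}.

Suppose that \(q\) is the sum of a form \(q_0\) and \(w\) hyperbolic planes. Then \(l_a\) is rational for \(a<w\), and replacing \(h^a,l_a\) by \(h^{a+w},l_{a+w}\) takes rational classes for \(q_0\) to rational classes for \(q\). Moreover, a subset \(S\subset\Lambda_n\) is rational for \(q\) if and only if \(S\cap\Lambda_{\dim q_0}\) is rational for \(q_0\) \cite[Section 72]{EKM}. An anisotropic quadric has no Tate summands, so \(L_z\) and \(U_z\) split off over an extension \(E\) exactly when \(z>d_E(q)\).

We will use three further theorems.

\begin{thm}[{\cite[Theorem 73.26]{EKM}}]\label{thm:primordial}
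Let \(q\) be anisotropic. There is a finite set of rational classes
\[\alpha=\sum_{a\in J_\alpha}\big(h^a\times l_{a+i_\alpha-1}+l_{a+i_\alpha-1}\times h^a\big),\]
with each \(i_\alpha\) a higher Witt index of \(q\), such that the classes \((h^j\times h^{i_\alpha-1-j})\cdot\alpha\) for \(0\leq j<i_\alpha\) give the partition of \(\Lambda_n\) into minimal nonempty rational subsets. If \(0\in J_\alpha\), then \(i_\alpha=i_1(q)\).
\end{thm}

In particular, the intervals \([a,a+i_\alpha-1]\) partition the integers in \([0,D/2]\). Also, the minimal rational subset containing \(L_{n-1}\) contains no \(U_z\) with \(z>n+1-2i_1(q)\).

\begin{thm}[{\cite[Theorem 1.3]{Vishik-excellent}}]\label{thm:connections}
Let \(z,z'\in Z_n\) satisfy \(z+z'=2^s\). If \(\nm{d_E(q)}{s}>\max(z,z')\) for some extension \(E\), then a rational subset contains \(L_z\) if and only if it contains \(U_{z'}\).
\end{thm}

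Vishik's statement is that Tate summands which lie in the same indecomposable summand for an anisotropic excellent form also do so for every anisotropic form of that dimension. In the notation of \eqref{eqn:excellent}, Rost's decomposition of an excellent quadric \cite{Rost} pairs \(L_z\) with \(U_{z'}\) whenever \(z+z'=2^{s_j}\) and \(z,z'<d_j\). If \(\nm{d}{s}>2^{s-1}\), then \(\nm{d}{s}=d_j\) for an index \(j\) with \(s_j=s\). Applying this to \((q_E)_\an\) gives the version above.

\begin{thm}[{\cite[Theorem 4.17]{Vishik-motives}}]\label{thm:transfer}
Let \(q\) and \(q'\) be anisotropic, and let \(N\) be an indecomposable summand of \(M(Q)\) whose smallest Tate twist is \(a\). Let \(a'\geq0\). Assume that for every extension \(E\), the Witt index of \(q_E\) exceeds \(a\) if and only if the Witt index of \(q'_E\) exceeds \(a'\). Then \(N(a'-a)\) is a direct summand of \(M(Q')\).
\end{thm}

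\section{Motivic decompositions and splitting patterns}\label{sec:motives}

In this section, we prove Theorem~\ref{thm:main}. We first partition \(\Lambda_n\) into blocks, which by Theorem~\ref{thm:connections} cannot be split by a rational subset. We then show that over a number field every block is rational.

\subsection{Blocks}\label{sec:blocks}
Let \(\mathcal D\) be any finite set of nonnegative integers of the same parity, with maximum \(n\geq2\). Put \(\ell_t=\max_{d\in\mathcal D}\nm{d}{t}\). This sequence is nondecreasing, has the parity of \(n\), and equals \(n\) for large \(t\). Define critical integers, \(m_r\), and \(Y_r\) as in \eqref{eqn:mY}. Note that \(2^r\in Y_r\) for every critical \(r\).

For \(y\in Y_r\), let \(I_y\) be the open interval \((y-m_r,y+m_r)\). Its endpoints have the parity of \(n\). For each integer \(u\) with \(|u|<m_r\) and \(u\not\equiv m_r\pmod2\), define the \textsf{block}
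\[A_{r,u}:=\{L_{y+u},\,U_{y-u}:y\in Y_r\}.\]
We say that \(L_z\) and \(U_{z'}\) are \textsf{linked} if \(z+z'=2^s\) and \(\ell_s>\max(z,z')\) for some \(s\).

\begin{lem}\label{lem:blocks}
With this notation, the following hold.
\begin{enumerate}
\item\label{item:partition} Each \(I_y\) is contained in \((0,n)\). Each \(z\in Z_n\) lies in exactly one \(I_y\), and this \(y\) belongs to \(Y_r\), where \(r\) is the largest integer with \(\nm{z}{r}>\ell_r\). In particular, the blocks partition \(\Lambda_n\).
\item\label{item:top} If \(n-1\in I_y\) with \(y\in Y_r\), then \(y=n-m_r=\max Y_r\).
\item\label{item:connected} Any two elements of a block are joined by a chain of links.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that \(\ell_r<2^r\), and put \(m=2^r-\ell_r\). The inequality \(\nm{z}{r}>\ell_r\) holds exactly when \(|z-y|<m\) for an odd multiple \(y\) of \(2^r\). For \(t>r\), the number \(\nm{y}{t}\) is again an odd multiple of \(2^r\), while \(\nm{\ell_t}{r}\leq\ell_r\). Therefore
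\begin{equation}\label{eqn:distance}
\big|\ell_t-\nm{y}{t}\big|\geq m.
\end{equation}
So if \(|z-y|<m\), then \(\nm{z}{t}-\ell_t\) and \(\nm{y}{t}-\ell_t\) are nonzero and have the same sign.

Let \(z\in Z_n\). If \(2^t\) is the largest power of \(2\) dividing \(z\), then \(\nm{z}{t}=2^t\geq\ell_t\), and the inequality is strict by parity. For large \(t\) we have \(\nm{z}{t}=z<\ell_t\). Hence there is a largest \(r\) with \(\nm{z}{r}>\ell_r\). The corresponding \(y\) is positive and satisfies \(\nm{y}{t}<\ell_t\) for all \(t>r\). Taking \(t=r+1\) shows that \(r\) is critical, so \(y\in Y_r\) and \(z\in I_y\). Conversely, if \(y\in Y_r\) and \(z\in I_y\), then \(z>0\), \(\nm{z}{r}>\ell_r\), and \(\nm{z}{t}<\ell_t\) for all \(t>r\). Taking \(t\) large gives \(z<n\). This proves \eqref{item:partition}, and \eqref{item:top} follows.

For \eqref{item:connected}, let \(y\in Y_r\), choose \(s\) with \(2^{s-1}\leq y<2^s\), and put \(y^*=2^s-y\). Then \(s>r\), and \(y^*\) is an odd multiple of \(2^r\). We have \(y^*<y\) unless \(y=y^*=2^r\). Moreover,
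\begin{equation}\label{eqn:star}
\nm{y^*}{t}=\nm{y}{t}\ \text{ for }t<s,\qquad\nm{y^*}{t}=y^*\leq y=\nm{y}{t}\ \text{ for }t\geq s.
\end{equation}
Thus \(y^*\in Y_r\). Since \(\ell_s>y\), inequality \eqref{eqn:distance} gives \(\ell_s>y+|u|\). So \(L_{y+u}\) is linked to \(U_{y^*-u}\), and \(U_{y-u}\) is linked to \(L_{y^*+u}\). By induction on \(y\), every element of \(A_{r,u}\) is joined to \(L_{2^r+u}\) or to \(U_{2^r-u}\), and these two are linked.
\end{proof}

\subsection{Rational cycles from multiples of Pfister forms}
The next proposition holds over any field. For \(\rho=0\) it is a version of Vishik's decomposition of the motive of a Pfister multiple \cite[Theorem 6.1]{Vishik-motives}.

\begin{prop}\label{prop:periodic}
Let \(q\) be a form of dimension \(n\) whose Witt class is \(\pi\otimes\psi-\rho\), where \(\pi\) is a \(t\)-fold Pfister form with \(t\geq1\), \(\dim\psi\) is even, and \(\ell:=\dim\rho<2^t\). If \(|u|<2^t-\ell\) and \(u\not\equiv\ell\pmod2\), then
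\[B_{t,u}:=\{L_z:z\equiv2^t+u\bmod 2^{t+1}\}\cup\{U_z:z\equiv2^t-u\bmod 2^{t+1}\}\]
is a rational subset of \(\Lambda_n\).
\end{prop}

\begin{proof}
Put \(T=2^t\) and \(H=\pi\otimes\psi\), and write \(\dim H=2Tk\). Adding or removing hyperbolic planes does not affect the statement, so we may assume that \(k\geq1\) and \(q=H\perp-\rho\). We claim that the class
\[\gamma:=\sum_{i=0}^{k-1}\big(h^{Ti}\times l_{Ti+T-1}+l_{Ti+T-1}\times h^{Ti}\big)\]
on the square of the quadric of \(H\) is rational.

The Witt index of \(H\) is divisible by \(T\) by Lemma~\ref{lem:WS}, so it suffices to treat the case where \(H\) is anisotropic. By the same lemma, all the integers \(i_\alpha\) of Theorem~\ref{thm:primordial} are divisible by \(T\). The intervals \([a,a+i_\alpha-1]\) partition the integers in \([0,Tk-1]\), so every \(a\in J_\alpha\) is divisible by \(T\) as well. Hence
\[\gamma=\sum_\alpha\ \sum_{j=0}^{i_\alpha/T-1}(h^{Tj}\times h^{i_\alpha-T-Tj})\cdot\alpha,\]
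which proves the claim.

The quadric of \(H\) is a linear section of \(Q\) of codimension \(\ell\). Pushforward to \(Q\) sends \(h^a\) to \(h^{a+\ell}\) and \(l_a\) to \(l_a\). Choose \(a,b\geq0\) with \(a+b=T-\ell-1\) and \(b-a=u\). Pushing \(\gamma\) forward to \(Q\times Q\) and multiplying by \(h^a\times h^b\), we obtain the rational class
\[\sum_{i=0}^{k-1}\big(h^{Ti+\ell+a}\times l_{Ti+\ell+a}+l_{Ti+\ell+b}\times h^{Ti+\ell+b}\big).\]
Since \(n=2Tk+\ell\), this is the sum of \(L_{y+u}+U_{y-u}\) over \(y=T,3T,\ldots,(2k-1)T\). These terms are exactly the elements of \(B_{t,u}\).
\end{proof}

Over a number field, the smallest possible \(\rho\) is determined by the completions.

\begin{lem}\label{lem:approx}
Let \(q\) be a form over a number field \(F\), and let \(t\geq1\). Then \(q=\pi\otimes\psi-\rho\) in the Witt ring, where \(\pi\) is a \(t\)-fold Pfister form, \(\dim\psi\) is even, and \(\dim\rho=\ell_t(q)\). If \(t\geq2\), we may take \(\pi=2^t\qf{1}\).
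\end{lem}

\begin{proof}
Suppose first that \(t\geq2\). For each real place \(v\), choose \(k_v\in\Z\) such that \(|\sgn_vq-2^{t+1}k_v|=\nm{d_v(q)}{t}\). Let \(\psi\) represent the Witt class \(\sum_vk_v\qf{1,-a_v}\), and let \(\pi=2^t\qf{1}\). Then \(\pi\otimes\psi\) has signature \(2^{t+1}k_v\) at \(v\). It lies in \(I^3F\), so it is hyperbolic at every nonreal place. The anisotropic form \(\rho\) in the class of \(\pi\otimes\psi-q\) therefore satisfies \(d_v(\rho)=\nm{d_v(q)}{t}\) at all places. By Hasse--Minkowski, \(\dim\rho=\ell_t(q)\).

Now let \(t=1\). Then \(\ell_1(q)\) is \(1\) if \(\dim q\) is odd, \(0\) if \(q\in I^2F\), and \(2\) otherwise. In each case there is a form \(\rho\) of dimension \(\ell_1(q)\) with \(H:=q\perp\rho\in I^2F\). There are only finitely many finite places where \(H\) is not hyperbolic. Choose a nonsquare \(b\in F\) that is negative at all real places and is a nonsquare at each of these finite places. Over \(F(\sqrt b)\), the form \(H\) is hyperbolic at every place, and so it is hyperbolic. Thus \(H_\an\cong\qf{1,-b}\otimes\psi\) for some \(\psi\). The dimension of \(\psi\) is even because \(H\) has trivial discriminant.
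\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
We apply Section~\ref{sec:blocks} to the set \(\mathcal D=\{d_v(q)\}_v\), whose maximum is \(n\) by Hasse--Minkowski. Lemmas~\ref{lem:WS} and~\ref{lem:approx} show that
\begin{equation}\label{eqn:bound}
\nm{d_E(q)}{t}\leq\ell_t\quad\text{for every extension \(E\) of \(F\) and every \(t\geq0\)},
\end{equation}
where the case \(t=0\) holds by parity. In particular, no \(d_E(q)\) lies in an interval \(I_y\).

\begin{proof}[Proof of parts \eqref{item:motive} and \eqref{item:hasse}]
By Proposition~\ref{prop:periodic} and Lemma~\ref{lem:approx}, the set \(B_{t,u}\) is rational whenever \(t\geq1\), \(|u|<2^t-\ell_t\), and \(u\not\equiv\ell_t\pmod2\). The union of these sets over \(u\) is
\[G_t:=\{L_z,U_z:\nm{z}{t}>\ell_t\},\]
so \(G_t\) is rational. If \(0\) is critical, then \(n\) is even and we put \(B_{0,0}=\Lambda_n\). Lemma~\ref{lem:blocks}\eqref{item:partition} gives
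\[A_{r,u}=B_{r,u}\setminus\bigcup_{t>r}G_t.\]
Hence every block is rational.

Conversely, let \(S\subset\Lambda_n\) be rational over every completion. Each \(\ell_s\) is attained at some place, so Theorem~\ref{thm:connections} shows that \(S\) is closed under links. By Lemma~\ref{lem:blocks}\eqref{item:connected}, \(S\) is a union of blocks. This proves \eqref{item:hasse}, and shows that the blocks correspond to the indecomposable summands of \(M(Q)\).

Let \(N_{r,j}\) be the summand given by \(A_{r,u}\) with \(u=m_r-1-2j\), and put \(N_r=N_{r,0}\). Its Tate twists are the ones in \eqref{item:motive}. The smallest twist \(a_j\) of \(N_{r,j}\) is that of \(L_{y+u}\) with \(y=\max Y_r\), so \(a_j=a_0+j\). The Witt index of \(q_E\) exceeds \(a_j\) if and only if \(d_E(q)<y+u\). By \eqref{eqn:bound}, this condition is independent of \(j\). So \(N_r(j)\) is a summand of \(M(Q)\) by Theorem~\ref{thm:transfer}. Distinct blocks have distinct smallest twists, and therefore \(N_r(j)\cong N_{r,j}\).
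\end{proof}

The remaining step uses Theorem~\ref{thm:connections} to bound a first Witt index, as in Vishik's proof of Karpenko's theorem in \cite{Vishik-excellent}.

\begin{proof}[Proof of part \eqref{item:pattern}]
One inclusion is \eqref{eqn:bound}. The splitting pattern contains \(n\) and one of \(0,1\), and the inequalities for large \(t\) force \(d\leq n\). So it suffices to show that if \(a<b\) are consecutive elements of the pattern, then every \(d\in(a,b)\) violates one of the inequalities.

Let \(\varphi\) be the form of dimension \(b\) in the generic splitting tower of \(q\), so that \(i_1(\varphi)=(b-a)/2\). Apply Section~\ref{sec:blocks} to the splitting pattern \(\mathcal D'\) of \(\varphi\), and denote the resulting sequence by \(\ell'_t\). By Lemma~\ref{lem:blocks}\eqref{item:top}, the interval containing \(b-1\) is \((b-2m,b)\), where \(m=2^r-\ell'_r\) and \(b-m\) is a positive odd multiple of \(2^r\) for some \(r\). The block containing \(L_{b-1}\) also contains \(U_{b-2m+1}\). By Lemma~\ref{lem:blocks}\eqref{item:connected} and Theorem~\ref{thm:connections}, these two classes lie in the same minimal rational subset for \(\varphi\). Theorem~\ref{thm:primordial} now gives \(i_1(\varphi)\leq m\). Thus \(\nm{d}{r}>\ell'_r\) for every \(d\in(a,b)\).

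It remains to check that \(\ell'_r\geq\ell_r\). Choose a place \(v\) with \(\ell_r=\nm{d_v(q)}{r}\). Since \(q_{F_v}\) is excellent, \(\ell_r\) belongs to the splitting pattern of \(q\) by \eqref{eqn:excellent}. As \(\ell_r\leq2^r<b\), it belongs to \(\mathcal D'\). Hence \(\ell'_r\geq\nm{\ell_r}{r}=\ell_r\).
\end{proof}

\section{Stable birational equivalence}\label{sec:stable}

In this section, we prove Theorem~\ref{thm:stable}. We first show, over any field, that a certain reflection of Witt classes preserves isotropy. We then show that condition \eqref{item:numerical} of the theorem always supplies a reflection that brings the signatures of the two forms closer together.

\subsection{Reflections of Witt classes}
Forms that differ from a Pfister form by a smaller form appear in Hoffmann's work on twisted Pfister forms \cite{Hoffmann-twisted}, and in Izhboldin's examples of stably birational quadrics \cite{Karpenko-Izhboldin}. The following statement compares two such forms when Pfister forms are replaced by arbitrary even multiples.

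\begin{prop}\label{prop:reflection}
Let \(\pi\) be a \(t\)-fold Pfister form over a field \(K\), let \(a\in K^\times\), and put \(P=\pi\otimes\qf{1,-a}\). Let \(\rho\) be a subform of \(P\) of dimension \(\ell\leq2^t\). Let \(H=\pi\otimes\psi\) with \(\dim\psi\) even, and put \(H'=P\perp aH\). Suppose that \(n\geq1\) satisfies \(n\equiv\ell\pmod2\) and \(\nm{n-1}{t}<\ell\). Then for every extension \(E\) of \(K\),
\[d_E(H-\rho)<n\iff d_E(H'-\rho)<n.\]
\end{prop}

\begin{proof}
Since \(aP\cong-P\), we have \(H=P+aH'\) in the Witt ring. The statement is therefore symmetric in \(H\) and \(H'\), and it suffices to prove the forward implication. We may assume \(E=K\), and we write \(d=d_K\). If \(P\) is isotropic, then it is hyperbolic and \(a\pi\cong\pi\), so \(H'\) and \(H\) have the same Witt class. We may thus assume that \(P\), and hence \(\rho\), is anisotropic.

Put \(R=2^{t+1}\). By hypothesis there is an integer \(k\geq0\) with
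\begin{equation}\label{eqn:window}
Rk-\ell\leq n-2\leq Rk+\ell-2.
\end{equation}
Suppose that \(d(H-\rho)\leq n-2\). Then \(d(H)\leq Rk+2\ell-2<R(k+1)\), so \(d(H)\leq Rk\) by Lemma~\ref{lem:WS}. If \(d(H)\leq R(k-1)\), then
\[d(H'-\rho)\leq d(aH)+d(P-\rho)\leq R(k-1)+R-\ell\leq n-2,\]
and we are done.

Otherwise, by Lemma~\ref{lem:WS}, we may assume that \(H\) is anisotropic of dimension \(Rk\). Let \(j\) be the Witt index of \(H\perp-\rho\). Then \(Rk+\ell-2j\leq n-2\), so \(j\geq1\) by \eqref{eqn:window}. A maximal totally isotropic subspace of \(H\perp-\rho\) is the graph of an isometry, so \(H\) and \(\rho\) have a common subform \(\tau\) of dimension \(j\).

Let \(x=\tau(X_1,\ldots,X_j)\) be the generic value of \(\tau\), which lies in the rational function field \(K(X)\). Both \(H\) and \(P\) represent \(x\) over \(K(X)\). Over this field we therefore have
\[H\cong x\pi\perp H_1\qquad\text{and}\qquad P\cong xP\cong x\pi\perp-ax\pi\]
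for some form \(H_1\). It follows that \(H'_{K(X)}\) is Witt equivalent to \(x\pi\perp aH_1\), a form of dimension \(Rk\). Anisotropic forms stay anisotropic over \(K(X)\), so \(d(H')\leq Rk\).

If \(d(H')<Rk\), then \(d(H')\leq R(k-1)\), and so
\[d(H'-\rho)\leq R(k-1)+\ell\leq Rk-\ell\leq n-2.\]
If \(d(H')=Rk\), then \(H'_\an\) becomes isometric to \(x\pi\perp aH_1\) over \(K(X)\), so it represents \(x\). By the Cassels--Pfister subform theorem \cite[Chapter IX, Theorem 2.8]{Lam}, \(\tau\) is a subform of \(H'_\an\). Hence \(d(H'-\rho)\leq Rk+\ell-2j\leq n-2\).
\end{proof}

\subsection{Choosing a reflection}
We return to a number field \(F\). Call an anisotropic form \(q\) \textsf{reduced} if \(\ell_r(q)=0\) for \(r=r(q)\). In this case all the \(d_v(q)\), and all the \(\ell_t(q)\) with \(t\geq r\), are multiples of \(2^{r+1}\). By Lemma~\ref{lem:blocks}\eqref{item:top}, we also have \(\dim q=\max Y(q)+2^r\). For any \(q\), the set \(Y(q)\) determines \(r(q)\), since its smallest element is \(2^{r(q)}\).

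\begin{lem}\label{lem:gap}
Let \(q\) and \(q'\) be reduced forms that satisfy Theorem~\ref{thm:stable}\eqref{item:numerical}, and let \(r=r(q)\). Suppose that \(d:=d_v(q)<d':=d_v(q')\) for some place \(v\). Then \(v\) is real, and there is \(t\geq r+2\) such that \(\ell:=\ell_t(q)\) satisfies
\[\ell<2^t,\qquad d\equiv\ell\pmod{2^{t+1}},\qquad d+2^{t+1}-2\ell\leq d'.\]
\end{lem}

\begin{proof}
Put \(Y=Y(q)=Y(q')\) and \(\mu_s=\max(\ell_s(q),\ell_s(q'))\). Define open sets
\[\Omega_s:=\{x\in\mathbb R:\nm{x}{s}>\mu_s\},\qquad\Omega:=\bigcup_{s>r}\Omega_s.\]
For \(s>r\), the set \(\Omega_s\) is either empty or a union of intervals centered at the odd multiples of \(2^s\), with endpoints in \(2^{r+1}\Z\). None of the numbers \(d_w(q)\) or \(d_w(q')\) lies in \(\Omega\).

We claim that \(\Omega\) contains every positive odd multiple \(y\) of \(2^r\) that is not in \(Y\). We use induction on \(y\), noting that \(y\neq2^r\). Choose \(s\) with \(2^{s-1}\leq y<2^s\), and put \(y^*=2^s-y<y\). If \(y^*\notin Y\), then \(y^*\in\Omega\) by induction, so \(y\in\Omega\) by \eqref{eqn:star}. Suppose instead that \(y^*\in Y\). Since \(y\notin Y\), inequality \eqref{eqn:distance} shows that \(\nm{y}{t}>\ell_t(q)\) for some \(t>r\). By \eqref{eqn:star} we must have \(t\geq s\), so \(y>\ell_s(q)\). The same argument gives \(y>\ell_s(q')\). Thus \(y\in\Omega_s\), which proves the claim.

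The number \(d+2^r\) lies between \(d\) and \(d'\), so it is not in \(Y\). By the claim it lies in \(\Omega\), and its connected component in \(\Omega\) is an interval \((d,b)\) with \(b\leq d'\). Only finitely many \(\Omega_s\) meet this interval. Let \(t>r\) be the largest index for which \(\Omega_t\) does. Then \((d,b)\) contains an odd multiple \(c\) of \(2^t\), and it is a connected component of
\[\Omega':=\bigcup_{r<s\leq t}\Omega_s.\]
The set \(\Omega'\) is invariant under \(x\mapsto-x\) and under translation by \(2^{t+1}\), and it contains no multiple of \(2^{t+1}\). Hence \((d,b)\) is symmetric about \(c\) and is contained in \((c-2^t,c+2^t)\).

Put \(\lambda=2^t-(c-d)\). Then \(0\leq\lambda<2^t\), \(d\equiv\lambda\pmod{2^{t+1}}\), and \(b=d+2^{t+1}-2\lambda\). Every \(x\) with \(\nm{x}{t}>\lambda\) is a translate of a point of \((d,b)\) by a multiple of \(2^{t+1}\), so it lies in \(\Omega\). Therefore \(\ell_t(q)\leq\lambda\), and equality holds because \(\nm{d}{t}=\lambda\).

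Finally, \(\ell_{r+1}(q)\) exceeds \(2^r\) and is divisible by \(2^{r+1}\), so it equals \(2^{r+1}\). As \(\ell_t(q)<2^t\), we get \(t\geq r+2\). In particular \(d'>c\geq4\), so \(v\) is real.
\end{proof}

\begin{lem}\label{lem:move}
In the setting of Lemma~\ref{lem:gap}, there is a reduced form \(q''\) whose quadric is stably birational to \(Q\), such that \(d<d_v(q'')\leq d'\) and \(d_w(q'')=d_w(q)\) for all \(w\neq v\).
\end{lem}

\begin{proof}
Let \(t\) and \(\ell\) be as in Lemma~\ref{lem:gap}. Put \(n=\dim q=\dim q'\) and \(R=2^{t+1}\), and write \(d=Rk+\ell\). After replacing \(q\) by \(-q\) if necessary, we may assume that \(\sgn_vq=-d\). By Lemma~\ref{lem:approx}, we have \(q=H-\rho\) in the Witt ring, where \(H=\pi\otimes\psi\), \(\pi=2^t\qf{1}\), \(\dim\psi\) is even, and \(\dim\rho=\ell\). Since \(\sgn_vH\in R\Z\) and \(\ell<R/2\), it follows that \(\sgn_v\rho=\ell\) and \(\sgn_vH=-Rk\).

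The form \(P=\pi\otimes\qf{1,-a_v}\) has dimension \(R\geq8\). It is positive definite at \(v\) and hyperbolic at every other place. So \(\rho\) is a subform of \(P\) at every place, and hence over \(F\). Put \(H'=P\perp a_vH\), and let \(q''\) be the anisotropic form in the class of \(H'-\rho\). The Witt classes of \(H\) and \(H'\) agree at every place \(w\neq v\), so \(d_w(q'')=d_w(q)\). At \(v\) we have
\[\sgn_vq''=R+Rk-\ell=d+R-2\ell,\]
which lies in \((d,d']\). Since \(d'\leq n\), Hasse--Minkowski gives \(\dim q''=n\).

Because \(t>r(q)\), we have \(\nm{n-1}{t}\leq\ell\), and the inequality is strict by parity. Proposition~\ref{prop:reflection} now shows that \(q\) and \(q''\) are isotropic over the same extensions of \(F\). Their quadrics are therefore stably birational, and so they have isomorphic upper motives by Theorem~\ref{thm:transfer}. The upper motive determines \(Y\), as we check in the first part of the proof of Theorem~\ref{thm:stable} below, so \(r(q'')=r\). All the \(d_w(q'')\) are multiples of \(2^{r+1}\), and hence \(q''\) is reduced.
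\end{proof}

\subsection{Proof of Theorem~\ref{thm:stable}}

\begin{proof}[Proof of \eqref{item:stb}\(\implies\)\eqref{item:local}\(\implies\)\eqref{item:numerical}]
The first implication is Theorem~\ref{thm:transfer} with \(a=a'=0\). For the second, let \(r=r(q)\) and \(c=n-m_r\), where \(n=\dim q\). By Lemma~\ref{lem:blocks}, \(c=\max Y(q)\), and the block containing \(L_{n-1}\) is \(A_{r,m_r-1}\). So the upper motive is \(N_r\), and its Tate twists are \((c-y)/2\) and \((c+y)/2-1\) for \(y\in Y(q)\). The largest twist is \(c-1\), and \(Y(q)\) consists of the positive integers of the form \(c-2a\) with \(a\) a twist. Hence the upper motive determines \(Y(q)\), even after extension of scalars.

Since \(d_v(q)\) lies in no interval \(I_y\), the two Tate summands attached to \(y\) split off over \(F_v\) exactly when \(y>d_v(q)\). By the Krull--Schmidt theorem, the motive \((N_r)_{F_v}\) therefore determines the number of \(y\in Y(q)\) with \(y>d_v(q)\). This gives \eqref{item:numerical}.
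\end{proof}

Condition \eqref{item:numerical} is an equivalence relation, and we have just shown that it follows from \eqref{item:stb}. In proving the converse, we may thus replace either form by one with a stably birational quadric.

\begin{proof}[Proof of \eqref{item:numerical}\(\implies\)\eqref{item:stb}]
We first reduce to the case where both forms are reduced. Let \(r=r(q)\). If \(r=0\), then \(\ell_0(q)=0\) and \(q\) is already reduced. Otherwise, Lemma~\ref{lem:approx} gives a form \(\rho\) of dimension \(\ell_r(q)\) such that \(\tilde q:=q\perp\rho\) is Witt equivalent to an even multiple of an \(r\)-fold Pfister form. The dimension of \(\tilde q\) is \(\max Y(q)+2^r\), which is divisible by \(2^{r+1}\). If \(\tilde q\) is isotropic over an extension \(E\), then by Lemma~\ref{lem:WS} its Witt index is at least \(2^r>\dim\rho\), so \(q_E\) is isotropic. Hence \(\tilde q\) is anisotropic, and its quadric is stably birational to \(Q\). In particular \(r(\tilde q)=r\), and \(\tilde q\) is reduced by Lemma~\ref{lem:WS}. We treat \(q'\) in the same way.

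Now let \(q\) and \(q'\) be reduced. They have the same even dimension. If \(d_v(q)\neq d_v(q')\) for some \(v\), then \(v\) is real by Lemma~\ref{lem:gap}. Applying Lemma~\ref{lem:move} to \(q\) or to \(q'\) then decreases the sum of \(|d_w(q)-d_w(q')|\) over the real places \(w\). After finitely many steps, we have \(d_v(q)=d_v(q')\) at every place.

The discriminants of \(q\) and \(q'\) are now squares at the same places, so they are equal by the Chebotarev density theorem. At a real place, the two signatures agree up to sign. At a finite place, the two anisotropic parts are both zero, both the quaternion norm form, or both binary with the same discriminant. So \(q\) and \(q'\) are similar at every place. By Ono's Hasse principle for similarity \cite{Ono}, they are similar over \(F\), and \(Q\cong Q'\).
\end{proof}

\section{Construction of examples}\label{sec:examples}

We first realize every saturated set as a splitting pattern, and then work out three examples.

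\begin{proof}[Proof of Corollary~\ref{cor:values}]
By Theorem~\ref{thm:main}\eqref{item:pattern}, the splitting pattern \(\Sigma\) of \(q\) satisfies \(\max_{e\in\Sigma}\nm{e}{t}=\ell_t(q)\) for all \(t\). So \(\Sigma\) is saturated, and it determines the blocks.

Conversely, let \(\Sigma\) be saturated with maximum \(n\), and put \(\lambda_t=\max_{e\in\Sigma}\nm{e}{t}\). Choose a number field \(F\) and a surjection \(v\mapsto s_v\) from its real places to \(\Sigma\). By weak approximation, there is a form \(\rho\) of dimension \(\lambda_2\) with \(\sgn_v\rho\equiv s_v\pmod8\) at every real place. If \(\lambda_1=0\), then \(\lambda_2\in\{0,4\}\), and we take \(\rho\) to be \(0\) or of the form \(\qf{1,1,a,a}\).

Adding an integer combination of the classes \(4\qf{1}\otimes\qf{1,-a_v}\) to \(\rho\), we obtain a Witt class with signature \(s_v\) at each real place \(v\). Let \(q\) be its anisotropic representative. At a nonreal place \(w\) we have \(d_w(q)=d_w(\rho)\leq\lambda_2\), and \(4\mid d_w(q)\) if \(\lambda_1=0\). Hence \(\ell_t(q)=\lambda_t\) for all \(t\). So \(q\) has dimension \(n\), and its splitting pattern is \(\Sigma\) by Theorem~\ref{thm:main}\eqref{item:pattern}.
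\end{proof}

\begin{exmp}[A summand assembled from two real places]
Let \(F=\mathbb Q(\sqrt2)\) and \(q=9\qf{1}\perp\qf{\sqrt2}\). Then \(d_v(q)\) equals \(10\) and \(8\) at the two real places. It is at most \(2\) elsewhere, since \(8\qf{1}\) is hyperbolic there. So \((\ell_0,\ldots,\ell_4)=(0,2,2,8,10)\), and the splitting pattern is \(\{0,2,6,8,10\}\). The critical integers are \(0\) and \(2\), with \(Y_0=\{1,7,9\}\) and \(Y_2=\{4\}\). Thus
\[M(Q)\cong N_0\oplus N_2\oplus N_2(1),\]
where \(N_0\) has Tate twists \(0,1,4,4,7,8\) and \(N_2\) has Tate twists \(2,5\).
\end{exmp}

In the remaining examples, \(F\) is a totally real cubic field with real places \(v_1,v_2,v_3\), and we write \(a_i=a_{v_i}\).

\begin{exmp}[Stably birational quadrics with different splitting patterns]\label{exmp:eighteen}
For \(0\leq k\leq4\), define the \(18\)-dimensional form
\[q_k:=(17-4k)\qf{1}\perp4k\qf{a_3}\perp\qf{a_2}.\]
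We have \(d_{v_1}(q_k)=18\) and \(d_{v_2}(q_k)=16\). At each finite place, \(q_k\) is Witt equivalent to \(\qf{1,a_2}\). The remaining invariants are as follows.
\begin{center}
\begin{tabular}{c|c|c|c|c|c}
\(k\) & \(0\) & \(1\) & \(2\) & \(3\) & \(4\)\\
\hline
\(d_{v_3}(q_k)\) & \(18\) & \(10\) & \(2\) & \(6\) & \(14\)\\
\(\ell_3(q_k)\) & \(2\) & \(6\) & \(2\) & \(6\) & \(2\)
\end{tabular}
\end{center}
For every \(k\) we have \(\ell_1=\ell_2=2\) and \(\ell_4=16\), so \(r(q_k)=0\) and \(Y(q_k)=\{1,15,17\}\). By Theorem~\ref{thm:stable}, the quadrics of \(q_1,q_2,q_3,q_4\) are stably birational to one another, but not to the quadric of \(q_0\). No two of these forms are similar. The splitting pattern is \(\{0,2,14,16,18\}\) for even \(k\), and \(\{0,2,6,10,14,16,18\}\) for odd \(k\).
\end{exmp}

\begin{exmp}[A test case for the Zariski problem]\label{exmp:twenty}
Let \(q=13\qf{1}\perp6\qf{a_2}\perp\qf{a_3}\), and let \(q'\) be the anisotropic form in the Witt class of \(q-16\qf{1}\otimes\qf{1,-a_3}\). Both forms have dimension \(20\). Their signatures are \((20,8,18)\) and \((20,8,-14)\), and they are isometric at all finite places. For both forms, \((\ell_0,\ldots,\ell_5)=(0,2,4,8,14,20)\) and
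\[Y=\{1,3,5,7,9,11,13,19\}.\]
No element of \(Y\) lies between \(14\) and \(18\), so the two quadrics are stably birational. We do not know whether they are birational.
\end{exmp}

\end{document}
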